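# Triguarded fragments with equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triguarded fragment with equality, TGF⁼, is undecidable. Its decidable parts include the guarded fragment, the equality-free triguarded fragment and Kieroński's one-dimensional triguarded fragment. We place all three inside a single class of *safe* sentences, recognisable in polynomial time. We prove that this class has the finite model property and a 2-NExpTime-complete satisfiability problem. Its subclass of *sparse* sentences, which still contains the guarded and the one-dimensional fragments with equality, is 2-ExpTime-complete. Constants raise both complexities by one exponential. A dichotomy theorem shows that, among restrictions on which symbols may occur together, safety is the exact border of decidability. We also prove that an arbitrary TGF⁼ sentence has a finite model iff it has a model with finitely many definable elements. For the one-dimensional fragment we obtain the optimal bound $2^{2^{\Theta(n\log n)}}$ on the size of minimal models.

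## 1 Introduction

Two fragments of first-order logic are commonly used to explain the good behaviour of modal and description logics: the *guarded fragment* GF [ABN98] and the *two-variable fragment* FO². Both have the finite model property, also with equality. Their satisfiability problems are complete for 2-ExpTime [Grä99] and NExpTime [GKV97], respectively. The *triguarded fragment* of Rudolph and Šimkus [RS18], anticipated in [Kaz06, BMP17], merges them by asking for a guard only when the quantified formula has at least three free variables. Equality does not survive this merger. The triguarded fragment with equality, TGF⁼, embeds the Gödel class with identity, which Goldfarb proved undecidable [Gol84].

Three restrictions are known to restore decidability.

- One may require all quantifiers to be guarded. This gives GF⁼.
- One may forbid equalities between distinct variables. This gives TGF, whose finite model property is due to Kieroński and Rudolph [KR21]. See [KRS26] for a consolidated account and Fiuk [Fiu26] for a probabilistic proof.
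- One may require each block of quantifiers to leave at most one variable free. This gives the *one-dimensional* fragment TGF₁⁼ of Kieroński [Kie19]. He showed that without constants it is 2-ExpTime-complete, and that its satisfiable normal form sentences of length $n$ have models of size $2^{2^{O(n^2)}}$.

Only the last logic contains FO² with equality, and it contains neither of the other two.

We show that these restrictions are instances of one much weaker condition. Some conjuncts of a normal form sentence can be triggered, directly or indirectly, by unguarded quantification; we call them *dense*. A sentence is *safe* if no chain of dense conjuncts leads from an equality to an existential quantifier. It is *sparse* if its dense conjuncts have no existential quantifiers at all. Consider, for example,

$$\forall xy\,(\mathit{Team}(x)\wedge \mathit{Team}(y)\to(\mathit{Rival}(x,y)\leftrightarrow x\ne y)),$$
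$$\forall xyz\,(\mathit{Match}(x,y,z)\to \mathit{Rival}(x,y)\wedge\exists uv\,(\mathit{Referees}(x,y,z,u,v)\wedge u\ne v)),$$
$$\forall xy\,(\mathit{Fan}(x)\wedge \mathit{Team}(y)\to\exists z\,\mathit{Rates}(x,y,z)).$$

The conjunction of the first two sentences is sparse, and that of all three is safe. Neither conjunction belongs to GF⁼, TGF or TGF₁⁼. Adding $\forall xy\,(\mathit{Rival}(x,y)\to\exists z\,\mathit{Match}(x,y,z))$ destroys safety.

We prove that safe sentences have the finite model property, and we determine the complexity of both classes (Table 1). In particular, the doubly exponential model property and the 2-ExpTime bound of [Kie19] hold with one-dimensionality weakened to sparseness, and hence for a logic containing all of GF⁼.

| logic | without constants | with constants | fixed arity $\ge4$ |
|---|---|---|---|
| GF⁼ | 2-ExpTime | 2-ExpTime | ExpTime |
| TGF | 2-ExpTime | 2-NExpTime | NExpTime |
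| TGF₁⁼ | 2-ExpTime | 2-NExpTime | **NExpTime** |
| sparse TGF⁼ | **2-ExpTime** | **3-ExpTime** | **2-ExpTime** |
| safe TGF⁼ | **2-NExpTime** | **3-NExpTime** | **2-NExpTime** |

*Table 1. Completeness results for satisfiability. New entries are in bold; for the others see [Grä99, tCF05, KRS26, Kie19]. Constants do not affect the last column.*

Safety is a global condition, and this cannot be avoided: every class that contains GF⁼ and FO² and is closed under conjunction embeds Goldfarb's class. Among global conditions of its kind, safety is the best possible. In Section 5 we consider restrictions that prescribe which kinds of symbols may occur together, and with which signs. Each of them either admits only safe sentences or is undecidable. Restrictions of a different nature, such as the one of Goldfarb, Gurevich and Shelah [GGS84], are outside this classification.

Our method has two further consequences. The first concerns the whole of TGF⁼: a sentence with no finite model can only have models with infinitely many definable elements. The second concerns TGF₁⁼ itself. We lower the bound on model size to $2^{2^{O(n\log n)}}$, even with constants, and show that this is optimal. For fixed arity the bound becomes singly exponential.

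We use several ideas from earlier work. Kings come from [GKV97], and our mosaics are a variant of those in [RS18]. Lemma 5 adapts the random construction of Gurevich and Shelah [GS83], in the form developed for guarded logics by Fiuk [Fiu26]. The relevance of king-free models goes back to Gödel's criterion for his class (see [BGG97]). The propagation of density resembles the marking of affected positions in existential rules [CGK13]. The main new step is Lemma 7. It duplicates all non-kings of a model by mixing, symbol by symbol, the doubling used in equality-free logics [Kie19, KR21] with the copying of 2-types used in FO².

## 2 Preliminaries

Signatures are finite and consist of relation symbols, possibly nullary, and constants. Structures are denoted $\mathfrak A,\mathfrak B,\dots$ and their universes $A,B,\dots$. The set of elements named by constants is always denoted $C$. A *fact* is a true relational atom $R(\bar a)$. We often treat tuples as sets. An embedding *over* $S$ is one that is the identity on $S$.

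For $C\subseteq S\subseteq A$, the *$S$-type* of $a\in A$ is the set of literals in one variable, with equality and with parameters from $S$, that $a$ satisfies. The $C$-type is called the *1-type*. An element is a *king* if no other element has its 1-type. In particular, elements of $C$ are kings. An element is *definable* if it is the only one satisfying some first-order formula without parameters.

The logic TGF⁼ contains all atoms, including equalities, and is closed under $\wedge,\vee,\neg$ and two forms of quantification:

- $\exists\bar y\,(\gamma\wedge\psi)$ and $\forall\bar y\,(\gamma\to\psi)$, where the *guard* $\gamma$ is an atom containing all free variables of $\psi$;
- $\exists\bar y\,\psi$ and $\forall\bar y\,\psi$, where $\psi$ has at most two free variables.

Other connectives are abbreviations, and quantifiers are not vacuous. GF⁼ uses only the first form. TGF has no equalities between distinct variables. In TGF₁⁼ every quantified subformula has at most one free variable.

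A *rule* is a sentence
$$\forall\bar x\,(\gamma(\bar x)\to\exists\bar y\,\psi(\bar x,\bar y))\tag{1}$$
in which $\psi$ is quantifier-free and in negation normal form, and either the guard $\gamma$ is an atom containing all of $\bar x$, or $\gamma=\top$ and $|\bar x|\le2$. Either tuple may be empty. The rule is *generating* if $\bar y$ is non-empty, and *universal* otherwise. A sentence is in *normal form* if it is a conjunction of rules. We tacitly include the rule $\exists y\,(y=y)$.

**Lemma 1.** *Every TGF⁼ sentence $\varphi$ can be transformed in polynomial time into a normal form sentence $\mathrm{nf}(\varphi)$ of length $O(|\varphi|)$ that entails $\varphi$. Every model of $\varphi$ expands to a model of $\mathrm{nf}(\varphi)$ by first-order definable relations. A bound $w\ge2$ on arities is preserved.*

*Proof.* Push negations inwards. For each quantified subformula $\chi$ with free variables $\bar x$ take a fresh symbol $R_\chi$. Let $\psi^*$ be $\psi$ with each maximal quantified subformula $\chi$ replaced by $R_\chi(\bar x)$. The sentence $\mathrm{nf}(\varphi)$ consists of $\varphi^*$ and the rules
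$$\forall\bar x\,(R_\chi(\bar x)\to\exists\bar y\,(\gamma\wedge\psi^*))\quad\text{for }\chi=\exists\bar y\,(\gamma\wedge\psi),$$
$$\forall\bar x\bar y\,(\gamma\to\neg R_\chi(\bar x)\vee\psi^*)\quad\text{for }\chi=\forall\bar y\,(\gamma\to\psi),$$
where $\gamma=\top$ for unguarded blocks. By induction these rules entail $R_\chi\to\chi$. They hold when each $R_\chi$ is interpreted as $\chi$. ∎

An atom is *wide* if it contains at least two distinct variables. An occurrence of an atom in (1) is *negative* if it is the guard or is negated in $\psi$, and *positive* otherwise.

**Definition 2.** The *dense* rules and *dense* symbols of a normal form sentence are defined inductively.

- A rule with $|\bar x|\ge2$ is dense if its guard is $\top$ or uses a dense symbol.
- A relation symbol is dense if it has a positive wide occurrence in a dense rule.

Two dense rules are *linked* if some relation symbol has a positive wide occurrence in one and a negative wide occurrence in the other. Equality is not counted as a relation symbol. Dense rules are *connected* if a possibly empty chain of links joins them.

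The sentence is *safe* if no dense generating rule is connected to a dense rule containing a positive wide equality. It is *sparse* if no dense rule is generating. A TGF⁼ sentence $\varphi$ is safe, or sparse, if $\mathrm{nf}(\varphi)$ is.

Both properties can be checked in polynomial time, and sparse sentences are safe.

**Proposition 3.** *All sentences of GF⁼ and TGF₁⁼ are sparse. All sentences of TGF are safe.*

*Proof.* For GF⁼ the normal form has no dense rules. For TGF₁⁼ all its generating rules have $|\bar x|\le1$. For TGF it has no wide equalities. ∎

In lower bounds we write conjunctions of rules directly. Such a conjunction becomes an equisatisfiable TGF⁼ sentence when each existential block gets a fresh dummy guard. Normalising the result adds non-wide atoms and splits each generating rule into two rules that communicate through a fresh symbol. These two are dense, and linked, exactly when the original rule was dense. Hence safety and sparseness are retained.

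Throughout, $n\ge3$ bounds the length of the sentence and $w\ge2$ bounds its arities. The number of 1-types in a structure, and so the number of kings, is at most
$$\kappa=\begin{cases}2^n&\text{without constants,}\\ n+2^{n(n+1)^w}&\text{with constants.}\end{cases}$$

## 3 Finite model property

Constants are allowed in this section.

**Theorem 4.** *Let $\varphi$ be a TGF⁼ sentence.*

*(i) If $\varphi$ has a model with only $k<\infty$ definable elements, then it has a model of size $2^{(k+n)^{O(w)}}$.*

*(ii) If $\varphi$ is safe and satisfiable, then it has a model of size $2^{(\kappa+n)^{O(w)}}$. Without constants this bound is doubly exponential.*

*(iii) If $\varphi$ is in TGF₁⁼ and satisfiable, then it has a model of size $2^{n^{O(w)}}\le2^{2^{O(n\log n)}}$. The last bound is optimal, even without constants.*

By Lemma 1 we may assume that $\varphi$ is in normal form, since expanding a structure by definable relations creates no new definable elements.

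Let $\mathfrak K$ be a finite, possibly empty, structure. An *extension* of $\mathfrak K$ is a structure that has $\mathfrak K$ as an induced substructure and has at most $n$ further elements, called *new*. A *mosaic* for $\varphi$ over $\mathfrak K$ is a non-empty class $\mathcal M$ of extensions with the following properties.

- **(M0)** $\mathcal M$ is closed under isomorphisms over $K$ and under deletion of new elements.
- **(M1)** For every rule (1) of $\varphi$, if $\mathfrak F\in\mathcal M$ and $\mathfrak F\models\gamma(\bar a)$, then some $\mathfrak F'\in\mathcal M$ extending $\mathfrak F{\restriction}(K\cup\bar a)$ satisfies $\exists\bar y\,\psi(\bar a,\bar y)$.
- **(M2)** If $\mathfrak F_1,\mathfrak F_2\in\mathcal M$ have single new elements $a_1\ne a_2$, then some member of $\mathcal M$ with universe $K\cup\{a_1,a_2\}$ extends both.

In (M2) the two structures may be isomorphic. The *size* of $\mathcal M$ is the number of its members whose set of new elements is $\{1,\dots,j\}$ for some $0\le j\le n$. It never exceeds $(n+1)2^{n(|K|+n)^w}$.

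**Lemma 5.** *If $\varphi$ has a mosaic $\mathcal M$ of size $t$ over $\mathfrak K$, then it has a model of size at most $|K|+(2t)^{3n^w}$.*

*Proof.* Put $r=(2t)^{n^w}$. We build a random structure $\mathfrak B$.

*Universe.* Start with $\mathfrak K$. For each member of $\mathcal M$ with one new element, up to isomorphism over $K$, add $r^2$ elements related to $K$ as in that member. The set $D$ of added elements has size at most $r^3$. The *support* of a tuple is the set of its entries in $D$. So far we have decided the atoms with support of size at most one.

*Random choices.* Process the sets $X\subseteq D$ with $2\le|X|\le w$ in order of size. A *candidate* for $X$ is a member of $\mathcal M$ with universe $K\cup X$ that agrees with the atoms already decided. If there are candidates, pick one uniformly, using fresh randomness, and copy its atoms with support $X$. Otherwise make all those atoms false. There are at most $t$ candidates, and by (M2) there is one whenever $|X|=2$.

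*Extension property.* We claim that the following holds with positive probability.

> Let $Y\subseteq D$ with $|Y|<n$, and let $\mathfrak F\in\mathcal M$ extend $\mathfrak B{\restriction}(K\cup Y)$ by one element $e$. Then $\mathfrak F$ embeds in $\mathfrak B$ over $K\cup Y$.

Fix $Y$ and $\mathfrak F$. Condition on the choices for subsets of $Y$, and suppose that they agree with $\mathfrak F$. At least $r^2-n$ elements $b\in D\setminus Y$ have the $K$-type of $e$. Such a $b$ can serve as $e$ if the choice prescribed by $\mathfrak F$ is made for each processed set $X$ with $b\in X\subseteq Y\cup\{b\}$. There are at most $n^w$ such sets. As long as the earlier choices among them were as prescribed, the next prescribed choice is a candidate, by (M0). So $b$ succeeds with probability at least $1/r$.

Different elements $b$ use disjoint families of sets, so their successes are conditionally independent. All of them fail with probability at most $(1-1/r)^{r^2-n}\le\exp(1-r)$. There are at most $r^{3n}$ pairs $(Y,\mathfrak F)$. Since $r\ge2^{n^2}$ and $n\ge3$, we have $r^{3n}\exp(1-r)<1$. The claim follows.

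*Correctness.* Fix $\mathfrak B$ with the extension property. Consider a rule (1) and a tuple $\bar a$ with support $X$ such that $\mathfrak B\models\gamma(\bar a)$. Either $|X|\le2$, or $X$ is the support of the fact $\gamma(\bar a)$, so that a candidate was chosen for $X$. In both cases $\mathfrak B{\restriction}(K\cup X)\in\mathcal M$. Take $\mathfrak F'$ from (M1). By (M0) and the extension property we can embed it in $\mathfrak B$ over $K\cup X$, one element at a time. Hence $\mathfrak B\models\exists\bar y\,\psi(\bar a,\bar y)$. ∎

Call a finite set $K$ with $C\subseteq K\subseteq A$ *closed* in $\mathfrak A$ if every element outside $K$ shares its $K$-type with another element.

**Lemma 6.** *If some model $\mathfrak A$ of $\varphi$ has a closed set $K$, then $\varphi$ has a model of size $2^{(|K|+n)^{O(w)}}$.*

*Proof.* Let $\mathcal M$ consist of the extensions of $\mathfrak A{\restriction}K$ that embed in $\mathfrak A$ over $K$. Property (M0) is clear. Property (M1) holds because $\mathfrak A\models\varphi$ and a rule has at most $n$ variables. Property (M2) holds because any two $K$-types realised outside $K$, equal or not, are realised by distinct elements. Apply Lemma 5. ∎

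**Proof of (i).** The set $K$ of definable elements contains $C$. It is closed, since an element with a unique $K$-type is definable from parameters in $K$, and hence without parameters. Apply Lemma 6. ∎

The set of kings need not be closed, because a non-king may be singled out by its relations to the kings. Part (ii) follows from Lemma 6 and the next lemma.

**Lemma 7.** *Every satisfiable safe normal form sentence $\varphi$ has a model with a closed set of size at most $\kappa$.*

*Proof.* Let $\mathfrak A\models\varphi$ and let $K$ be its set of kings. Say that a dense rule is *of kind 1* if it is connected to a dense rule with a positive wide equality, and *of kind 2* otherwise. Rules of kind 1 are universal, by safety. Rules of kind 2 have no positive wide equalities. Rules of different kinds are not linked.

*Universe.* Let $B=K\cup((A\setminus K)\times\{0,1\})$, and let $h\colon B\to A$ be the projection. A tuple is *pure* if it does not contain both $(a,0)$ and $(a,1)$ for any $a$. We define three structures $\mathfrak B_1,\mathfrak B_2,\mathfrak B$ on $B$, with constants interpreted as in $\mathfrak A$. In all three, a pure tuple $\bar b$ satisfies $R$ iff $\mathfrak A\models R(h\bar b)$.

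*Impure tuples.* For $a\in A\setminus K$ choose $a^*\ne a$ with the same 1-type. Let $B_a=C\cup\{(a,0),(a,1)\}$. Let $g_a\colon B_a\to A$ fix $C$ and send $(a,0)$ to $a$ and $(a,1)$ to $a^*$. For impure $\bar b$ we put:

- $\mathfrak B_1\models R(\bar b)$ iff, for some $a$, $\bar b\subseteq B_a$ and $\mathfrak A\models R(g_a\bar b)$;
- $\mathfrak B_2\models R(\bar b)$ iff $\mathfrak A\models R(h\bar b)$;
- $\mathfrak B\models R(\bar b)$ iff, for some $i\in\{1,2\}$, $\mathfrak B_i\models R(\bar b)$ and $R$ has a positive wide occurrence in a rule of kind $i$.

Since $a$ and $a^*$ have the same 1-type, $g_a$ embeds $\mathfrak B_1{\restriction}B_a$ in $\mathfrak A$. The elements $(a,0)$ and $(a,1)$ have the same $K$-type in $\mathfrak B$, so $K$ is closed in $\mathfrak B$. It remains to show that $\mathfrak B\models\varphi$.

*Transfer of literals.* Consider a literal of a rule of kind $i$, counting the negated guard as a literal. We claim that if it holds in $\mathfrak B_i$ under some assignment, then it holds in $\mathfrak B$.

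This is clear for equalities and inequalities, and for literals evaluated on pure tuples. The latter include all non-wide literals. For a positive wide literal the claim is immediate from the definition of $\mathfrak B$. Now take a negative wide literal with symbol $R$. As rules of different kinds are not linked, $R$ has no positive wide occurrence in a rule of the other kind. Hence $R^{\mathfrak B}\subseteq R^{\mathfrak B_i}$, which proves the claim.

*Correctness.* Consider a rule (1) and a tuple $\bar b$ with $\mathfrak B\models\gamma(\bar b)$.

Suppose that $\bar b$ is pure. Then $\mathfrak A\models\gamma(h\bar b)$. Take witnesses for $h\bar b$ in $\mathfrak A$ and lift them to a tuple $\bar b'$ so that $\bar b\bar b'$ is pure. The map $h$ embeds $\mathfrak B{\restriction}(C\cup\bar b\bar b')$ in $\mathfrak A$, so $\mathfrak B\models\psi(\bar b,\bar b')$.

Suppose that $\bar b$ is impure. Then $|\bar x|\ge2$ and $\gamma$ is not an equality. Only dense symbols hold on impure tuples in $\mathfrak B$, so the rule is dense, say of kind $i$. By transfer, $\mathfrak B_i\models\gamma(\bar b)$, and it suffices to prove $\mathfrak B_i\models\exists\bar y\,\psi(\bar b,\bar y)$.

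If $i=1$, then $\bar b\subseteq B_a$ for some $a$. This follows from the definition of $\mathfrak B_1$ if $\gamma$ is an atom, and from $|\bar x|=2$ if $\gamma=\top$. The rule is universal and $\mathfrak B_1{\restriction}B_a$ embeds in $\mathfrak A$, so $\mathfrak B_1\models\psi(\bar b)$.

If $i=2$, then $\mathfrak A\models\gamma(h\bar b)$. Take witnesses in $\mathfrak A$ and lift them arbitrarily. Relational literals and inequalities that are true in $\mathfrak A$ stay true in $\mathfrak B_2$. So do the positive equalities of $\psi$, because they are not wide and each element of $C$ has a single preimage. ∎

**Upper bound in (iii).** Here every generating rule has $|\bar x|\le1$. Let $\mathfrak A\models\varphi$ and let $K$ be its set of kings, so $|K|\le2^{n^{O(w)}}$. The construction in [Kie19] keeps all $K$-types realised in $\mathfrak A$. We keep only a few, using the fact that one tuple of witnesses meets at most $n$ kings.

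*Representatives.* Call $S$ *small* if $C\subseteq S\subseteq K$ and $|S\setminus C|\le n$. For each small $S$ and each $S$-type realised in $A\setminus K$, choose one non-king of that type as its *representative*. There are at most $(|K|+1)^n2^{n(2n+1)^w}=2^{n^{O(w)}}$ representatives.

*The mosaic.* Put an extension $\mathfrak F$ of $\mathfrak A{\restriction}K$, with set $X$ of new elements, into $\mathcal M$ if:

- (a) every element of $X$ has the $K$-type of a representative; and
- (b) for some small $S$, the structure $\mathfrak F{\restriction}(S\cup X)$ embeds in $\mathfrak A$ over $S$, and every fact of $\mathfrak F$ containing two distinct new elements lies within $S\cup X$.

Such an $\mathfrak F$ is determined by $S$, by $\mathfrak F{\restriction}(S\cup X)$ and by at most $n$ representatives. Hence $\mathcal M$ has size $2^{n^{O(w)}}$. By Lemma 5 it suffices to check that $\mathcal M$ is a mosaic.

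Property (M0) is clear. For (M2), choose distinct elements of $\mathfrak A$ with the 1-types of $a_1$ and $a_2$. This is possible because these are types of non-kings. Copy their facts to $C\cup\{a_1,a_2\}$, make all other atoms containing both $a_1$ and $a_2$ false, and take $S=C$.

For (M1), let $\mathfrak F\models\gamma(\bar a)$, and suppose first that the rule is universal. If $\bar a$ has at most one new element, then $\mathfrak F{\restriction}(C\cup\bar a)$ embeds in $\mathfrak A$ by (a). Otherwise $\bar a\subseteq S\cup X$, and it embeds by (b). In both cases $\psi(\bar a)$ holds.

Suppose now that the rule is generating. Then $\bar a$ has at most one entry. If that entry is new, we may assume by (a) that it is a representative. Let $W\subseteq A$ consist of $\bar a$ and a tuple of witnesses for it, and let $S=C\cup(W\cap K)$. Define $\mathfrak F'$ on $K\cup W$ as follows. It agrees with $\mathfrak A$ on $S\cup W$ and on $K\cup\bar a$. Each $b\in W\setminus(K\cup\bar a)$ receives the $K$-type of the representative of its $S$-type. All remaining atoms are false. These prescriptions agree where they overlap. The structure $\mathfrak F'$ belongs to $\mathcal M$ and satisfies $\exists\bar y\,\psi(\bar a,\bar y)$. ∎

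**Lower bound in (iii).** A bound of this order is known for GF [Fiu26], but we need one-dimensional sentences. For $p\ge2$ we write one of length $O(p)$ that counts with $p^p$ bits.

Let $P_i$ abbreviate $T_i\wedge\neg T_{i+1}$, for unary $T_0,\dots,T_p$ and $i<p$. The conjunct $\forall x\bigwedge_i(T_{i+1}(x)\to T_i(x))$ makes the $P_i$ disjoint. With $\bar u,\bar v$ of length $p$, add
$$\bigwedge_i\forall xy\,(P_i(x)\wedge P_i(y)\to x=y),\qquad \forall xy\,\Big(\mathit{Inc}(x,y)\leftrightarrow\bigvee_i(P_i(x)\wedge P_{i+1\bmod p}(y))\Big),$$
$$\forall x\exists y\bar u\bar v\,\Big(G(x,y,\bar u,\bar v)\wedge\bigwedge_i(P_i(u_i)\wedge P_i(v_i))\Big).$$
Thus each $P_i$ holds of exactly one element, which we call a *digit*.

We extend the permutation trick of [Kie19] to arbitrary maps. The monoid of all self-maps of $\{1,\dots,2p\}$ is generated by a transposition, a cycle and a map identifying two points. For each of these three maps $f$ add
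$$\forall xy\bar z\,(G(x,y,\bar z)\to G(x,y,z_{f(1)},\dots,z_{f(2p)})).$$
Now every $x$ has a $y$ such that $G(x,y,\bar u,\bar v)$ holds for all tuples of digits $\bar u,\bar v$.

Read such tuples as numbers in base $p$, and put $o_i=P_{p-1}(u_i)\wedge P_0(v_i)$. Then $\bar v=\bar u+1$ is expressed in length $O(p)$ by
$$\mathit{next}=\mathit{Inc}(u_0,v_0)\wedge\neg o_{p-1}\wedge\bigwedge_{i<p-1}\big((o_i\to \mathit{Inc}(u_{i+1},v_{i+1}))\wedge(\neg o_i\to u_{i+1}=v_{i+1})\big).$$
Finally, require that $G(x,y,\bar u,\bar v)$ implies the three formulas
$$\Big(\bigwedge_iP_0(u_i)\Big)\to \mathit{Carry}(x,\bar u),$$
$$\mathit{next}\to\big(\mathit{Carry}(x,\bar v)\leftrightarrow \mathit{Carry}(x,\bar u)\wedge \mathit{Bit}(x,\bar u)\big),$$
$$\mathit{Bit}(y,\bar u)\leftrightarrow\big(\mathit{Bit}(x,\bar u)\oplus \mathit{Carry}(x,\bar u)\big).$$
Through $\mathit{Bit}$ every element stores a number modulo $2^{p^p}$, and some element stores the next number. So every model has at least $2^{p^p}$ elements. The digits together with one element for each number form a model. This completes the proof of Theorem 4. ∎

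## 4 Complexity

**Theorem 8.** *Without constants, satisfiability (equivalently, finite satisfiability) is*

*(i) 2-ExpTime-complete for sparse TGF⁼;*

*(ii) 2-NExpTime-complete for safe TGF⁼;*

*(iii) NExpTime-complete for TGF₁⁼ with any fixed bound $w\ge2$ on arities.*

*The lower bounds in (i) and (ii) hold already for arity 4.*

The proofs of the upper bounds allow constants, for use in Section 6.

**Upper bounds in (ii) and (iii).** Guess a structure $\mathfrak B$ of the size given by Theorem 4, and evaluate the sentence in time $|B|^{O(n)}$. The lower bound in (iii) is inherited from FO² [GKV97].

**Upper bound in (i).** Let $\varphi$ be sparse and in normal form. Condition (M2) is not preserved under unions of mosaics, which obstructs the usual elimination procedure. We show that for sparse sentences it can be checked on 1-types alone.

Given $\mathfrak K$, call an extension of $\mathfrak K{\restriction}C$ by two elements *quiet* if it satisfies all dense rules and every fact containing both new elements uses a dense symbol. The algorithm tries every structure $\mathfrak K$ of size at most $\kappa$ and every set $\Lambda$ of 1-types of new elements over $\mathfrak K{\restriction}C$. For each such pair it does the following.

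1. Check that for all $\alpha_1,\alpha_2\in\Lambda$, possibly equal, some quiet extension has new elements of 1-types $\alpha_1,\alpha_2$. If not, go to the next pair.
2. Among the extensions of $\mathfrak K$ whose new elements have 1-types in $\Lambda$, compute the largest class $\mathcal M$ satisfying (M0) and (M1), by repeatedly deleting violators.
3. **Accept** if $\mathcal M$ is non-empty.

If no pair leads to acceptance, the algorithm rejects. Its running time is $2^{(\kappa+n)^{O(w)}}$.

Suppose that $\mathfrak A\models\varphi$. Take its kings as $K$ and the 1-types of its other elements as $\Lambda$. Given $\alpha_1,\alpha_2\in\Lambda$, choose distinct realisations $a_1,a_2$. The structure $\mathfrak A{\restriction}(C\cup\{a_1,a_2\})$ satisfies the dense rules, since they are universal. Delete the facts that contain both $a_1$ and $a_2$ and use a non-dense symbol. These facts instantiate only wide atoms, and wide atoms with non-dense symbols occur in dense rules only negatively. So the result is quiet, and Step 1 succeeds. The extensions that embed in $\mathfrak A$ over $K$ survive Step 2, so the algorithm accepts.

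Conversely, suppose that it accepts. By Lemma 5 it suffices to verify (M2) for $\mathcal M$. Let $\mathfrak F_1,\mathfrak F_2\in\mathcal M$ have single new elements $a_1\ne a_2$. Let $\mathfrak E$ be a quiet structure on $C\cup\{a_1,a_2\}$ that agrees with their 1-types. Let $\mathfrak F$ have universe $K\cup\{a_1,a_2\}$ and exactly the facts of $\mathfrak F_1$, $\mathfrak F_2$ and $\mathfrak E$.

Adding the copies of $\mathfrak F$ to $\mathcal M$ preserves (M0). To see that it preserves (M1), let $\mathfrak F\models\gamma(\bar a)$. If $\bar a$ omits $a_1$ or $a_2$, use (M1) for $\mathfrak F_2$ or $\mathfrak F_1$. Otherwise $\bar a\subseteq E$, and $\gamma$ is $\top$ or uses a dense symbol. The rule is then dense, so it holds in $\mathfrak E$, and we may take $\mathfrak F'=\mathfrak F$. By maximality $\mathfrak F\in\mathcal M$, as required.

**Lower bounds in (i) and (ii).** As in [Kie19], an element will store a long word in its relations to kings. We use many kings instead of long tuples, and let finite automata walk along them.

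*Rulers.* A *ruler of length $N$* is a sequence of distinct elements $k_0,\dots,k_{N-1}$ such that:

- $\mathit{First}$ holds of $k_0$ and of no other element;
- $\mathit{Last}(k_i)$ holds iff $i=N-1$;
- for $i<N-1$, the only $\mathit{Succ}$-successor of $k_i$ is $k_{i+1}$.

Let $N=2^d$, and let $d$ unary symbols assign a number $\mathrm{val}(x)<N$ to each element. The following conditions can be written as rules of length polynomial in $d$.

- **(R1)** $L(x)\wedge L(y)\wedge \mathrm{val}(x)=\mathrm{val}(y)\to x=y$.
- **(R2)** $\mathit{Succ}(x,y)\to L(y)\wedge \mathrm{val}(y)=\mathrm{val}(x)+1$.
- **(R3)** $\mathit{First}(x)\leftrightarrow L(x)\wedge \mathrm{val}(x)=0$, and $\mathit{Last}(x)\leftrightarrow \mathrm{val}(x)=N-1$.
- **(R4)** $\exists x\,\mathit{First}(x)$, and $\forall x\exists y\,(L(x)\wedge\neg \mathit{Last}(x)\to \mathit{Succ}(x,y))$.

They force $L$ to be a ruler of length $N$, and they allow any number of elements outside $L$. We include them in all sentences below.

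*Tests.* Fix a few binary symbols $\mathit{Bit}_j$. The *word* of $a$ has length $N$, and its $i$-th letter lists the truth values of the atoms $\mathit{Bit}_j(a,k_i)$.

Let $\alpha(x,y)$ be a binary atom or a conjunction of unary atoms, and let $\beta(x,y)$ be quantifier-free. Let $\mathcal A$ be a deterministic finite automaton reading pairs of letters, with initial state $q_0$ and transition function $\delta$. A *test* is the statement

> if $\alpha(x,y)$ holds and $\mathcal A$ accepts the pair of words of $x$ and $y$, then $\beta(x,y)$ holds.

For a pair of letters $\ell$, let the conjunction of literals $\ell(x,y,z)$ say that $x$ and $y$ carry this pair at position $z$. We express the test with fresh symbols $G_q$, one for each state $q$:
$$\forall xy\,\big(\alpha\to\exists z\,(\mathit{First}(z)\wedge G_{q_0}(x,y,z))\big),\tag{2}$$
$$\forall xyz\,\big(G_q(x,y,z)\to\exists z'\,(\neg\ell(x,y,z)\vee \mathit{Last}(z)\vee(\mathit{Succ}(z,z')\wedge G_{\delta(q,\ell)}(x,y,z')))\big),\tag{3}$$
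$$\forall xyz\,\big(G_q(x,y,z)\to\neg\ell(x,y,z)\vee\neg \mathit{Last}(z)\vee\beta\big).\tag{4}$$
Rule (3) is included for all $q,\ell$, and rule (4) whenever $\delta(q,\ell)$ is accepting. If $\alpha$ is not a binary atom, then (2) has guard $\top$ and $\alpha$ moves into its matrix.

By induction along the ruler, these rules imply the test. Conversely, suppose the test is true. Then the rules hold when $G_q(a,b,k_i)$ is made true exactly if $\alpha(a,b)$ holds and $\mathcal A$ is in state $q$ before position $i$. Omitting $y$ gives *unary tests*. Taking $\beta=\bot$ and complementing $\mathcal A$ lets us say that $\alpha$ implies a given regular property.

*Lower bound in (i).* Alternating exponential space equals 2-ExpTime [CKS81]. Fix an alternating machine for a complete problem, working in space $N=2^d$ with $d$ polynomial in the input length. We may assume that all its computation paths halt and that each non-halting configuration has two successors. Encode configurations as words of length $N$. Automata of polynomial size recognise the initial, rejecting, existential and universal configurations, and the two successor relations. Using tests, we state:

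- $\exists x\,(\mathit{Init}(x)\wedge \mathit{Acc}(x))$, and the word of every element in $\mathit{Init}$ is the initial configuration;
- the word of an element in $\mathit{Acc}$ is not rejecting;
- an element in $\mathit{Acc}$ satisfies $\mathit{Go}_1\vee \mathit{Go}_2$ if its word is existential, and $\mathit{Go}_1\wedge \mathit{Go}_2$ if its word is universal;
- $\forall x\exists y\,(\mathit{Go}_i(x)\to R_i(x,y)\wedge \mathit{Acc}(y))$, for $i=1,2$;
- $R_i(x,y)$ implies that the word of $y$ is the $i$-th successor of the word of $x$.

In any model, every reachable configuration stored in an element of $\mathit{Acc}$ leads to acceptance, by induction on the remaining running time. Conversely, the ruler together with the nodes of an accepting computation tree gives a model. The only dense rule is (R1), so the sentence is sparse.

*Lower bound in (ii).* We reduce from tiling the $2^N\times2^N$ torus with a prescribed tile at the origin. For $N=2^d$ this problem is 2-NExpTime-complete (see [BGG97]). Read the word of an element as a pair of $N$-bit coordinates, and represent tiles by unary symbols. We state:

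- every element of $P$ carries exactly one tile;
- $O$ is a non-empty subset of $P$, and its elements have coordinates $(0,0)$ and the prescribed tile;
- every element of $P$ has an $H$-successor and a $V$-successor in $P$, carrying horizontally and vertically compatible tiles, respectively;
- $H$ adds $(1,0)$ and $V$ adds $(0,1)$ to the coordinates, modulo $2^N$;
- any two elements of $P$ with equal coordinates carry the same tile.

All conditions on coordinates are tests. In a model, all pairs of coordinates occur in $P$, and their tiles form a well-defined tiling. Conversely, a tiling together with the ruler gives a model. The only rule with a wide equality is (R1). It is universal and has no wide relational atom, so it is linked to no rule. Hence the sentence is safe.

Both reductions use arity 3, and arity 4 once dummy guards are added. ∎

*Size of models.* Take (R1)–(R4), the rule $\forall x\exists y\,R(x,y)$, and a test saying that $R$ increments words modulo $2^N$. This sentence is sparse and satisfiable, and all its models have at least $2^N$ elements. So doubly exponential models are needed in Theorem 4(ii), even for fixed arity.

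## 5 The border of decidability

A natural way to tame TGF⁼ is to divide the relation symbols into kinds and prescribe how the kinds may be combined. We now classify such restrictions.

A *discipline* consists of a finite set of *colours* and a finite set of *patterns* $(g,\mathit{Pos},\mathit{Neg},e)$. Here $g$ is a colour or $\top$, the sets $\mathit{Pos}$ and $\mathit{Neg}$ consist of colours, $\mathit{Pos}$ may also contain $=$, and $e\in\{0,1\}$. We require that $g\in \mathit{Neg}$ if $g$ is a colour, and that $\mathit{Pos}\cap \mathit{Neg}\ne\emptyset$ if $e=1$. Both requirements hold whenever the colours available for guards, universal or existential, may also be used in Boolean combinations.

Given a colouring of the relation symbols, a rule *fits* the pattern if:

- its guard is $\top$ when $g=\top$, and uses a symbol of colour $g$ otherwise;
- its positive and negative wide relational atoms have colours in $\mathit{Pos}$ and $\mathit{Neg}$, respectively;
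- it has a positive wide equality only if $\mathit{Pos}$ contains $=$;
- it is generating only if $e=1$.

A normal form sentence *obeys* the discipline if, under some colouring, each of its rules with $|\bar x|\ge2$ fits a pattern.

For example, take three colours and the patterns
$$(1,\{1,2,3,=\},\{1,2,3\},1),\qquad (g,\{2,=\},\{2\},0),\qquad (g',\{3\},\{3\},1),$$
where $g\in\{\top,2\}$ and $g'\in\{\top,3\}$. This discipline offers TGF₁⁼ over colour 2, TGF over colour 3, and GF⁼ over all symbols with guards of colour 1. Every sentence obeying it is safe.

**Theorem 9.** *For every discipline exactly one of the following holds.*

*(i) All sentences obeying it are safe. Then they have the finite model property and decidable satisfiability.*

*(ii) Satisfiability and finite satisfiability are undecidable for the sentences obeying it, even without constants.*

*Proof.* The consequences in (i) follow from Theorem 4(ii). For (ii) we use Goldfarb's theorem [Gol84, BGG97]: satisfiability and finite satisfiability are undecidable for relational sentences $\theta=\forall xy\exists\bar z\,\psi$, where $\psi$ is quantifier-free and may use equality.

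Suppose that an unsafe sentence $\varphi$ obeys the discipline. Fix a colouring and, for each dense rule of $\varphi$, a pattern that it fits. There is a chain $\rho_0,\dots,\rho_m$ of linked dense rules in which $\rho_0$ has a positive wide equality and $\rho_m$ is generating. We translate $\theta$ into a sentence obeying the discipline.

*Total guards.* For each dense rule $\rho$ of $\varphi$ define $U_\rho$ as follows. If the guard of $\rho$ is $\top$, let $U_\rho=\top$. Otherwise let $U_\rho$ be an atom in $x,y$ with a fresh binary symbol of the same colour as that guard. In this case $\rho$ is dense because its guard symbol has a positive wide occurrence in a rule $\rho'$ found dense earlier. Add the rule $\forall xy\,(U_{\rho'}\to U_\rho)$, which fits the pattern of $\rho'$. By induction, these rules force every $U_\rho$ to hold of all pairs.

*Transporting inequality.* Let $\lambda_0$ be $x\ne y$. For $1\le i\le m$, choose a symbol linking $\rho_{i-1}$ and $\rho_i$, and take a fresh binary symbol $Q_i$ of its colour. If the link is positive in $\rho_{i-1}$ and negative in $\rho_i$, let $\lambda_i$ be $Q_i(x,y)$. Otherwise let $\lambda_i$ be $\neg Q_i(x,y)$. For $i<m$ add
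$$\forall xy\,(U_{\rho_i}\to\neg\lambda_i\vee\lambda_{i+1}),$$
with double negations removed. This rule fits the pattern of $\rho_i$. Together these rules force $\lambda_m$ on all pairs of distinct elements.

*Encoding $\theta$.* Let $\psi^E$ be $\psi$ with equality replaced by a fresh symbol $E$. Give $E$ and all symbols of $\psi$ a colour from $\mathit{Pos}\cap \mathit{Neg}$ of the pattern of $\rho_m$. Add
$$\forall xy\,\big(U_{\rho_m}\to\exists\bar z\,(\neg\lambda_m\vee(\neg E(x,y)\wedge\psi^E))\big),\qquad\forall x\,E(x,x),\qquad\forall x\exists\bar z\,\psi^E(x,x,\bar z).$$
The first rule fits the pattern of $\rho_m$, and the other two have $|\bar x|=1$.

In every model of the resulting sentence $E$ is equality, and so $\theta$ holds. Conversely, every model of $\theta$ expands to a model of it: make each $U_\rho$ total, each $\lambda_i$ inequality, and $E$ equality. ∎

## 6 Adding constants

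**Theorem 10.** *Suppose that constants are allowed.*

*(i) Satisfiable safe sentences have models of triply exponential size, and some sparse sentences need models of that size.*

*(ii) Satisfiability is 3-ExpTime-complete for sparse TGF⁼ and 3-NExpTime-complete for safe TGF⁼.*

*(iii) For fixed arity, the bounds of Theorem 8 are unchanged.*

**Upper bounds.** The number $\kappa$ is now doubly exponential, and singly exponential for fixed $w$. All upper bounds follow by substituting it into Theorem 4 and the algorithms of Section 4.

**Lower bounds.** It suffices to implement (R1)–(R4) for $N=2^{2^d}$ in polynomial length, without spoiling sparseness or safety. The three constructions of Section 4 then encode, respectively, alternating doubly exponential space (that is, 3-ExpTime), tilings of triply exponential tori, and a counter with triply exponentially many values.

*Tests over constants.* Take constants $c_0\ne c_1$, and use the tuples in $\{c_0,c_1\}^d$, in lexicographic order, as positions. A symbol of arity $d+1$ then assigns a word of length $2^d$ to each element. Tests on such words need no existential quantifiers. Replace (2) by $\forall xy\,(\alpha\to G_{q_0}(x,y,c_0^d))$. Replace (3) by the $d$ rules
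$$\forall xy\bar u\,\big(G_q(x,y,\bar u\,c_0\,c_1^{\,i})\to\neg\ell(x,y,\bar u\,c_0\,c_1^{\,i})\vee G_{\delta(q,\ell)}(x,y,\bar u\,c_1\,c_0^{\,i})\big),$$
where $0\le i<d$ and $|\bar u|=d-1-i$. In (4), replace $z$ by $c_1^d$ and drop $\neg \mathit{Last}(z)$. Correctness follows as before.

*The long ruler.* Store $\mathrm{val}(x)<2^{2^d}$ twice, in symbols $W$ and $W'$ of arity $d+1$. A unary test over constants says that the two copies agree. Express (R1) by a test reading $W$, and (R3) by unary tests reading $W$. Express (R2) by the rule $\forall xy\,(\mathit{Succ}(x,y)\to L(y))$ and a test reading $W'$. Keep (R4). The other parts of the three constructions, including their tests along the ruler, are unchanged.

*Sparseness and safety.* The rules of a unary test are never dense. Indeed, its first rule has $|\bar x|=1$, and its state symbols occur nowhere else.

In the machine and counter sentences, the only rule with guard $\top$ and $|\bar x|=2$ is the first rule of the test for (R1). So only the rules of this test are dense. They are universal, and hence both sentences are sparse.

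In the tiling sentence, wide equalities occur only in the test for (R1). The wide relational atoms of this test use its own state symbols and $W$. Elsewhere $W$ occurs only in unary tests; this is the purpose of the second copy $W'$. Thus the rules of this test, all of which are universal, are linked to no other dense rule. The sentence is safe. ∎

The long ruler is expressible in TGF₁⁼. With constants, that logic can therefore force doubly exponentially many kings, and its models may realise triply exponentially many $K$-types. The doubly exponential model bound stated in [Kie19, Section 6] is justified there by counting $K$-types. Theorem 4(iii) proves it without relying on that count.
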